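\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sn}{S^{(n)}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{When does PELT have a linear computational cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected cost of PELT, a pruned dynamic program for detecting multiple changepoints. Killick, Fearnhead and Eckley proved that this cost is linear in the number of observations, $n$, under three moment conditions and for a fixed penalty that is small relative to the changes. We give a necessary and sufficient condition for the cost to be linear for every fixed penalty, valid for a general likelihood. Outside a degenerate case it holds whenever the segment lengths have a finite second moment, and no weaker assumption on the lengths alone suffices. We then let the penalty $\beta$ grow. For one-parameter exponential families, and a class of multi-parameter ones, the expected cost is $n\min\{n,e^{(\kappa+o(1))\beta}\}$ up to a constant factor, where $\kappa$ is an explicit constant. A penalty $c\log n$, such as the Schwarz penalty, therefore gives a cost of $n^{1+\min(1,c\kappa)+o(1)}$, and this cost is never linear.
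\end{abstract}

\section{INTRODUCTION}
Long series in genomics, finance and oceanography are often segmented by minimising a penalised cost. The Optimal Partitioning algorithm of \cite{Jackson} does this exactly in $\mathcal{O}(n^2)$ time. The PELT method of \cite{KFE} speeds it up by discarding candidate changepoints through one inequality. Stronger pruning rules have since been developed for particular classes of models \citep{Maidstone,DUST,Papillon}, but PELT is simple and applies to any likelihood, so it is useful to know when it is fast.

Theorem 3.2 of \cite{KFE} gives sufficient conditions for a linear expected cost. Changes must occur at a positive rate, and the penalty must be fixed and smaller than the average evidence in a segment. This is still the guarantee quoted for PELT in recent work, alongside empirical evidence of quadratic cost when changes are few \citep{DUST,Papillon}. It does not cover penalties that grow with $n$, which are the ones most used in practice. We know of no necessary and sufficient condition in the literature, and of no rate for growing penalties in this model.

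We supply both. For fixed penalties, Theorem \ref{thm:fixed} characterises linear cost through the run length of the usual test for a single change. As a result three of the four earlier conditions are replaced by a non-degeneracy condition that is necessary for any pruning at all. The other, a fourth moment for the segment length, is reduced to a second moment, which is optimal. For growing penalties, Theorem \ref{thm:grow} gives upper and lower bounds with matching exponents, uniformly in $n$.

Section \ref{sec:back} recalls the algorithm and the existing bound. Our results are stated in Section \ref{sec:main}, applied to standard models in Section \ref{sec:ex} and discussed in Section \ref{sec:disc}. The longer proofs follow as Supplementary Material.

\section{BACKGROUND}\label{sec:back}
Let $\gamma(y,\theta)$, $\theta\in\Theta$, be a loss. The main example is $\gamma=-\log f(y|\theta)$, though our theorems do not need the loss to match the law of the data. The cost of the interval $(a,b]$ is
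\[
\C(a,b)=\inf_{\theta\in\Theta}\sum_{i=a+1}^b\gamma(y_i,\theta),\qquad \C(a,a)=0 .
\]
We assume throughout that, for observations in a set of full probability, every finite sample has finite cost, and that the infimum is unchanged when $\Theta$ is replaced by a fixed countable subset $\Theta_0$. The gain from splitting $(a,b]$ at $u$ is
\[
D(a,u,b)=\C(a,b)-\C(a,u)-\C(u,b)\ge0 .
\]

\subsection{The PELT method}
For a penalty $\beta>0$, the smallest penalised cost of $y_{1:s}$ satisfies
\begin{equation}\label{eq:op}
F(0)=-\beta,\qquad F(s)=\min_{0\le t<s}\{F(t)+\C(t,s)+\beta\}.
\end{equation}
PELT \cite[Algorithm 2]{KFE} removes the candidate $t$ from all later minimisations at the first time $s>t$ at which
\begin{equation}\label{eq:prune}
F(t)+\C(t,s)>F(s).
\end{equation}
By Theorem 3.1 of that paper, this does not alter the values $F(s)$. Call $L_t=s-t$ the \emph{lifetime} of $t$, with $L_t=\infty$ if \eqref{eq:prune} never holds. We measure computational cost by the number of candidates evaluated,
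\[
W_n=\sum_{t=0}^{n-1}\min(L_t,n-t),\qquad n\le W_n\le n(n+1)/2 .
\]
Adding a function of $y$ alone to $\gamma$ changes neither $D$ nor $W_n$.

\subsection{The existing bound}
The data consist of independent, identically distributed (IID) segments. Segment $j$ has length $S_j$ and parameter $\vartheta_j$, which are copies of independent variables $S$ and $\vartheta\sim\pi$. Given these, its observations are IID with density $f(\cdot|\vartheta_j)$. Put $\tau_j=S_1+\dots+S_j$, and say that candidate $t$ belongs to segment $j$ if $\tau_{j-1}\le t<\tau_j$. We allow $S=\infty$ and any distribution $\pi$, so data without changes are included.

Take $\gamma=-\log f$ and let $\theta^*$ minimise $\E\gamma(y_1,\theta)$. Put $B_n=\sum_{i\le n}\gamma(y_i,\theta^*)-\C(0,n)$ and $\zeta=\gamma(y_1,\theta^*)-\gamma(y_1,\vartheta_1)$. \cite{KFE} prove that $\E W_n=\mathcal{O}(n)$ if
\begin{itemize}
\item[(A1)] $\E B_n=o(n)$ and $\E(B_n-\E B_n)^4=\mathcal{O}(n^2)$;
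\item[(A2)] $\E\zeta^4<\infty$;
\item[(A3)] $\E S^4<\infty$;
\item[(A4)] $\E\zeta>\beta/\E S$.
\end{itemize}
Condition (A4) makes the true segmentation of a long stretch of data better than a single segment, which forces pruning. We keep the idea of comparing segmentations of the data that follow a candidate, but we do not tie them to the true changepoints.

\section{THE COMPUTATIONAL COST OF PELT}\label{sec:main}
Call $(a,b]$ an \emph{$x$-alarm} if $D(a,u,b)>x$ for some $a<u<b$. This says that the likelihood ratio test for one change rejects on $(a,b]$ at threshold $x$. Let $T_x(t)$ be the least $k$ such that $(t,t+k]$ contains an $x$-alarm. Lifetimes are trapped between two such waiting times, whatever the data.

\begin{lemma}\label{lem:sand}
(a) If \eqref{eq:prune} holds, there are $m\ge1$ and $t=u_0<u_1<\dots<u_{m+1}=s$ with $\C(t,s)-\sum_{i=0}^m\C(u_i,u_{i+1})>m\beta$.

(b) If $(a,b]$ is a $3\beta$-alarm and $t\le a$, then $F(t)+\C(t,b)>F(b)$.

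(c) For every $t$, \ $T_\beta(t)\le L_t\le T_{3\beta}(t)$.
\end{lemma}
\pf See Section \ref{app:sand} of the Supplementary Material. \eop

\subsection{Fixed penalties}
Let $M_x(\theta)\le\infty$ be the mean of $T_x(0)$ when all the data are IID from $f(\cdot|\theta)$. This is an average run length to false alarm, and does not involve the dynamic program. With $\Sn=\min(S,n)$, define
\[
\Phi_n(x)=\frac{\E\left[\Sn\min\{\Sn,M_x(\vartheta)\}\right]}{\E\Sn}.
\]
We also need to distinguish models in which splitting never lowers the cost. The non-degeneracy condition is
\begin{itemize}
\item[(N)] for some $m$, $\PP\{\C(0,m)>\sum_{i=1}^m\C(i-1,i)\}>0$.
\end{itemize}

\begin{theorem}\label{thm:fixed}
If (N) fails then $W_n=n(n+1)/2$ almost surely. If (N) holds then for every $\beta>0$ there is a constant $c<\infty$ such that, for all $n$,
\begin{equation}\label{eq:fixed}
\tfrac1{32}\,n\,\Phi_n(\beta)\le\E W_n\le c\,n\,\Phi_n(3\beta).
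\end{equation}
Hence PELT has linear expected cost for every fixed penalty if and only if (N) holds and $\sup_n\Phi_n(x)<\infty$ for every $x>0$. When $\E S<\infty$ the last condition is equivalent to
\[
\E\left[S\min\{S,M_x(\vartheta)\}\right]<\infty\quad\mbox{for every }x>0.
\]
\end{theorem}
\pf See Section \ref{app:fixed} of the Supplementary Material. \eop

Thus, under (N), a superlinear cost requires segments that are both long and slow to produce false alarms.

\begin{corollary}\label{cor}
Suppose that (N) holds and $\E S^2<\infty$, and analyse $y_{1:n}$ with penalty $\beta_n$. Then $\E W_n=\mathcal{O}(n)$ if and only if $(\beta_n)$ is bounded.
\end{corollary}
\pf See Section \ref{app:fixed} of the Supplementary Material. \eop

The corollary contains the theorem of \cite{KFE}. Indeed (A3) gives $\E S^2<\infty$. If (N) failed, $\C(0,n)$ would equal $\sum_{i\le n}\inf_\theta\gamma(y_i,\theta)$, so that $\E B_n\ge n\E\zeta$, which (A1) and (A4) rule out. Proposition \ref{prop:bern} below shows that the second moment condition cannot be weakened.

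\subsection{Growing penalties}
Corollary \ref{cor} says neither how the constant in the linear bound depends on $\beta$, nor how far from linear the cost is when $\beta_n\to\infty$. We answer both questions under the following conditions.
\begin{itemize}
\item[(B1)] Up to a function of $y$, $\gamma(y,\theta)=A(\theta)-\theta\cdot h(y)$, where $\Theta\subseteq\mathbb{R}^d$ is convex and $A$ is twice continuously differentiable. Either $d=1$ and $A''>0$, or the eigenvalues of $\nabla^2A$ lie between two positive constants on $\Theta$.
\item[(B2)] The variable $h(y_1)$ is integrable and not constant, and $\E h(y_1)=\nabla A(\theta^*)$ for an interior point $\theta^*$ of $\Theta$.
\item[(B3)] $\E S^2<\infty$.
\end{itemize}
Condition (B1) covers one-parameter exponential families and the multivariate Normal mean. It also covers any minimal exponential family restricted to a compact convex set in the interior of its natural parameter space. Define
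\begin{equation}\label{eq:kappa}
Z_\theta=\sum_{i=1}^{S_1}\{\gamma(y_i,\theta^*)-\gamma(y_i,\theta)\},\qquad
\kappa=\sup\{r\ge0:\E e^{rZ_\theta}\le1\mbox{ for all }\theta\in\Theta\}.
\end{equation}

\begin{theorem}\label{thm:grow}
Under (B1)--(B3), $\kappa$ is finite, and for every $\epsilon>0$ there is a $\beta_0$ such that for all $\beta\ge\beta_0$ and all $n\ge1$,
\[
\tfrac18\,n\min\{n,e^{(\kappa-\epsilon)\beta}\}\le\E W_n\le n\min\{n,e^{(\kappa+\epsilon)\beta}\}.
\]
In particular the penalty $\beta_n=c\log n$ gives $\E W_n=n^{1+\min(1,c\kappa)+o(1)}$, and $\E W_n$ is of exact order $n^2$ if $c\kappa>1$.
\end{theorem}
\pf See Section \ref{app:grow} of the Supplementary Material. \eop

The constant $\kappa$ is the infimum of the Cram\'er--Lundberg exponents of the random walks with steps $Z_\theta$. Such exponents are well known to govern the waiting time for a high-scoring interval \cite[see, for example,][]{DK}. Lemma \ref{lem:sand}(c) is not enough to prove the theorem, because its two thresholds differ by a factor of three, and this factor would appear in the exponent. The additional step is to show that candidates which outlive the lower threshold are too rare to change the exponent of the mean lifetime.

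\section{EXAMPLES}\label{sec:ex}
In this section $\gamma=-\log f$. A penalty $p\log n$ on twice the negative log-likelihood then corresponds to $c=p/2$.

\subsection{Normal data}
For the two most common models, linear cost needs no assumption on the changes.

\begin{proposition}
Let the $y_i$ be independent, either $N(\mu_i,1)$ with the cost for a change in mean, or $N(0,\sigma_i^2)$ with the cost for a change in variance about zero. For each $\beta$ there is a $c<\infty$ such that $\E W_n\le cn$ for all $n$ and all sequences $(\mu_i)$ or $(\sigma_i)$.
\end{proposition}
\pf The gain $D(i-1,i,i+1)$ equals $(y_i-y_{i+1})^2/4$ in the first case and $\log\cosh(\log|y_i/y_{i+1}|)$ in the second. Each is an increasing unbounded function of $|a+X|$, where $a$ depends on the parameters and $X$ has a fixed symmetric law with unbounded support. Since $\PP(|a+X|>x)\ge\PP(X>x)$, each pair is a $3\beta$-alarm with probability at least some $p>0$ depending only on $\beta$. Disjoint pairs are independent, so Lemma \ref{lem:sand} gives $\E L_t\le2/p$. \eop

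Now suppose that the noise has unit variance, the segment means are $N(0,\sigma^2)$ and $\E S^2<\infty$. Then
\[
\E(e^{rZ_\theta}\mid S_1=s)=\exp\left[\tfrac12sr\theta^2\{r(1+s\sigma^2)-1\}\right].
\]
Letting $|\theta|\to\infty$ shows that $\kappa=1/(1+\sigma^2s_{\max})$, where $s_{\max}$ is the largest possible segment length, and that $\kappa=0$ if $S$ is unbounded. For instance, segments of length 100 with $\sigma=1$ and $\beta_n=\log n$ give a cost of $n^{102/101+o(1)}$.

For changes in variance with log-Normal segment variances, $y_1^2$ has no exponential moment, so $\kappa=0$. Under the Schwarz penalty the cost is then $n^{1+o(1)}$ but not $\mathcal{O}(n)$. This agrees with the apparently linear timings in a similar simulation in \citet[Section 4.1]{KFE}.

\subsection{Binary data}
\begin{proposition}\label{prop:bern}
Consider Bernoulli data with success probability $\vartheta\in(0,1/2]$. For each $\beta>0$, $\E W_n/n$ lies between two positive multiples of $\E[\Sn\min(\Sn,1/\vartheta)]/\E\Sn$. For every law of $S$ with $\E S^2=\infty$ there is a density $\pi$ such that $\E W_n/n\to\infty$ for every $\beta$.
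\end{proposition}
\pf Condition (N) holds with $m=2$. There is no alarm before the first success, so $M_x(\theta)\ge1/\theta$. Conversely, take an integer $j>x/\log2$ and put $k=\lceil j/\theta\rceil$. With probability at least $4^{-j-1}/2$, a block of length $2k$ has no success in its first half and $J\ge j$ successes in its second half. The gain from splitting it in the middle is then $J\log2+\psi(2k-J)-\psi(k-J)$, where $\psi(z)=z\log(1+J/z)$ is increasing. This exceeds $x$, so $M_x(\theta)\le c_x/\theta$. The first claim now follows from \eqref{eq:fixed}.

If $\E S^2=\infty$ then $r_n=\E[(\Sn)^2]/\E\Sn\to\infty$. This is clear when $\E S<\infty$, and otherwise follows from $r_n\ge\E\Sn$. Choose $\pi$ with $r_n\,\PP(\vartheta\le1/n)\to\infty$, and note that this product is at most $\Phi_n(\beta)$. \eop

\subsection{Data with no change}
Let the data be IID from the member $f(\cdot|\theta^*)$ of an exponential family satisfying (B1) and (B2), and take $S=1$. Then $\log\E e^{rZ_\theta}=A(r\theta+(1-r)\theta^*)-rA(\theta)-(1-r)A(\theta^*)$, and strict convexity gives $\kappa=1$. So the cost is linear for fixed $\beta$, with constant $e^{(1+o(1))\beta}$. For $\beta_n=c\log n$ it is $n^{1+c+o(1)}$ when $c\le1$, and of order $n^2$ when $c>1$.

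\section{DISCUSSION}\label{sec:disc}
PELT prunes when the data contain an apparent change, whether or not the change is real. For a fixed penalty, apparent changes typically occur at a positive rate, which is why (A4) can be dropped. This is consistent with the quadratic timings seen when changes are few: the constant is then exponential in $\beta$, and a penalty large enough to suppress false alarms also suppresses pruning. Frequent real changes help by reducing the exponent $\kappa$, but under an unbounded penalty they cannot make the cost linear.

Some questions remain. We have not identified the factor $e^{o(\beta)}$ in Theorem \ref{thm:grow}, or extended that theorem beyond (B1). Theorem \ref{thm:fixed} characterises linear cost for all penalties together; for one given penalty and a general loss, its two bounds may differ in order. Finally, we have only treated a minimum segment length of one, so a model with changes in both mean and variance needs a lower bound on the variance.

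\appendix
\section*{SUPPLEMENTARY MATERIAL}

\section{PROOF OF LEMMA \ref{lem:sand}}\label{app:sand}
By \eqref{eq:op}, $F(b)\le F(a)+\C(a,b)+\beta$ whenever $a\le b$.

(a) Take an optimal segmentation of $y_{1:s}$. Let $u_1<\dots<u_m$ be its changepoints in $(t,s)$, and put $u_0=t$ and $u_{m+1}=s$. Let $v$ be its last changepoint not exceeding $t$, with $v=0$ if there is none. Since $\C(v,u_1)\ge\C(v,t)+\C(t,u_1)$,
\[
F(s)\ge F(v)+\C(v,t)+\beta+\sum_{i=0}^m\C(u_i,u_{i+1})+m\beta
\ge F(t)+\sum_{i=0}^m\C(u_i,u_{i+1})+m\beta .
\]
With \eqref{eq:prune} this gives the stated inequality, which forces $m\ge1$.

(b) If $D(a,u,b)>3\beta$ then
\[
F(b)\le F(t)+\C(t,a)+\C(a,u)+\C(u,b)+3\beta<F(t)+\C(t,a)+\C(a,b)\le F(t)+\C(t,b).
\]

(c) The upper bound follows from (b). The lower bound follows from (a) and the identity
\begin{equation}\label{eq:tele}
\C(u_0,u_{m+1})-\sum_{i=0}^m\C(u_i,u_{i+1})=\sum_{i=1}^mD(u_0,u_i,u_{i+1}),
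\end{equation}
since some term on the right must exceed $\beta$. \eop

\section{PROOFS OF THEOREM \ref{thm:fixed} AND COROLLARY \ref{cor}}\label{app:fixed}
We first show that any positive gain can be amplified.

\begin{lemma}\label{lem:amp}
Suppose that (N) holds and $\PP(S<\infty)>0$. For every $x>0$ there is a $q$ such that, with positive probability, $\tau_q<\infty$ and $(0,\tau_q]$ contains an $x$-alarm.
\end{lemma}
\pf Subtract $\inf_\theta\gamma(y,\theta)$ from the loss. The cost of a sample is now non-negative, superadditive and independent of the order of the observations. Condition (N) says that $y_{1:m}$ has positive cost with positive probability, for some $m\ge2$.

Let $\bar f=\int f(\cdot|\theta)\,\pi(\mathrm{d}\theta)$. For $\pi$-almost every $\theta$ the set $\{\bar f=0\}$ is null under $f(\cdot|\theta)$. Hence the law of $y_{1:m}$ is absolutely continuous with respect to that of an IID sample $Y_{1:m}$ from $\bar f$. So there is a $\delta>0$ such that $Y_{1:m}$ has cost above $\delta$ with positive probability.

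Fix a finite $s$ with $\PP(S=s)>0$. The countably many sets $G_\theta=\{y:\gamma(y,\theta)<\delta/(2ms)\}$, $\theta\in\Theta_0$, cover almost every $y$. We can therefore choose $\theta_1,\dots,\theta_m$ so that, with positive probability, $Y_{1:m}$ has cost above $\delta$ and $Y_i\in G_{\theta_i}$ for all $i$.

Realise $Y_1,\dots,Y_m$ as the first observations of $m$ independent segments. Almost surely on $\{Y_i\in G_{\theta_i}\}$, the parameter of the $i$th segment gives $G_{\theta_i}$ positive probability. So, with positive probability, the $m$ segments form a \emph{good tuple}: all have length $s$, the $i$th lies wholly in $G_{\theta_i}$, and their first observations together have cost above $\delta$.

Put $q=mk$. By independence, with positive probability the segments numbered $l,k+l,\dots,(m-1)k+l$ form a good tuple for each $l=1,\dots,k$. In that case $\C(0,\tau_q)\ge k\delta$ by superadditivity. On the other hand the block $(\tau_{(i-1)k},\tau_{ik}]$ lies in $G_{\theta_i}$, so the costs of these $m$ blocks sum to at most $k\delta/2$. By \eqref{eq:tele} some split has gain at least $k\delta/(2m)$, which exceeds $x$ for large $k$. \eop

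\noindent{\bf Proof of Theorem \ref{thm:fixed}.}
If (N) fails then, by superadditivity, almost surely $\C(a,b)=\sum_{a<i\le b}\C(i-1,i)$ for all $a<b$. There are then no alarms, and by Lemma \ref{lem:sand} nothing is pruned. From now on assume (N).

For IID data from $f(\cdot|\theta)$, write $T=T_x(0)$ and $M=M_x(\theta)$. For each integer $k\ge1$,
\begin{equation}\label{eq:arl}
\tfrac12\min(k,M)\le\E\min(T,k)\le\min(k,M).
\end{equation}
The upper bound is clear. For the lower bound we may assume $\E\min(T,k)\le k/2$, so that $\PP(T>k)\le1/2$. Independence gives $\PP(T>i+jk)\le\PP(T>i)\PP(T>k)^j$. Summing over $0\le i<k$ and $j\ge0$ gives $M\le2\E\min(T,k)$.

\emph{Lower bound.} Let $\nu$ be the number of $j$ with $\tau_{j-1}<n/2$. Then $\sum_{j\le\nu}\Sn_j\ge n/2$, so Wald's identity gives $\E\nu\ge n/(2\E\Sn)$. Each such segment has $k\ge\Sn_j/2$ observations in $(0,n]$. For $1\le i\le k$, the candidate $t=\tau_{j-1}+k-i$ contributes at least $\min\{T_\beta(t),i\}$ to $W_n$, and this quantity depends only on data in segment $j$. Condition on the earlier segments and on $(S_j,\vartheta_j)$, and put $M=M_\beta(\vartheta_j)$. By \eqref{eq:arl} the segment contributes on average at least
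\[
\tfrac12\sum_{i=1}^k\min(i,M)\ge\tfrac14k\min(k,M)\ge\tfrac1{16}\Sn_j\min(\Sn_j,M).
\]
The event $\{j\le\nu\}$ is independent of $(S_j,\vartheta_j)$. Summing over $j$ gives $\E W_n\ge n\Phi_n(\beta)/32$.

\emph{Upper bound.} Write $T=T_{3\beta}$ and $M=M_{3\beta}$. Now let $\nu$ be the number of $j$ with $\tau_{j-1}<n$. Then $\sum_{j\le\nu}\Sn_j\le2n$, so $\E\nu\le2n/\E\Sn$. Segment $j$ holds at most $\Sn_j$ candidates $t<n$, and for each of them
\[
\min\{T(t),n\}\le\min\{T(t),\tau_j-t,n\}+\min\{T(\tau_j),n\}\,1\{S_j<\infty\}.
\]
Condition as before. By \eqref{eq:arl} the first term has mean at most $\min\{\Sn_j,M(\vartheta_j)\}$. The second has mean at most $a_n=\E\min\{T(0),n\}$, because the data start afresh at $\tau_j$. Hence
\begin{equation}\label{eq:up}
\E W_n\le\E\sum_{t<n}\min\{T(t),n\}\le2n\{\Phi_n(3\beta)+a_n\},
\end{equation}
and the term $a_n$ can be omitted if $S=\infty$ almost surely.

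Otherwise take $q$ from Lemma \ref{lem:amp} with $x=3\beta$, and let $p>0$ be the probability of the event there. Divide the IID sequence of segments into consecutive groups of $q$, and let $G$ be the index of the first group on which this event occurs. Then $qG$ is a stopping time with mean $q/p$. Let $X_j$ be the minimum of $S_j$, $n$ and the time to the first $3\beta$-alarm lying within segment $j$. We claim that
\[
\min\{T(0),n\}\le\sum_{j\le qG}X_j .
\]
If $X_j=S_j$ for all $j\le qG$, the sum is $\tau_{qG}\ge T(0)$. If not, take the first $j$ with $X_j<S_j$. Then $X_1+\dots+X_j=\tau_{j-1}+X_j$ is at least $n$ or at least $T(0)$, which proves the claim.

Wald's identity and \eqref{eq:arl} now give $a_n\le(q/p)\,\E\min\{\Sn,M(\vartheta)\}$. Given $\vartheta$, both $\Sn$ and $\min\{\Sn,M(\vartheta)\}$ are non-decreasing in $S$, so their covariance is non-negative. Thus $a_n\le(q/p)\Phi_n(3\beta)$, and \eqref{eq:fixed} follows. The form of the condition for $\E S<\infty$ follows by monotone convergence. \eop

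\noindent{\bf Proof of Corollary \ref{cor}.}
We have $\Phi_n(x)\le\E S^2$. If $\beta_n\le\beta$ for all $n$ then $L_t\le T_{3\beta}(t)$, so \eqref{eq:up} and the bound on $a_n$ give $\E W_n=\mathcal{O}(n)$.

Suppose instead that $\beta_n\to\infty$ along a subsequence, and fix $k$. The law of $y_{(t+1):(t+k)}$ is a mixture of finitely many laws that do not depend on $t$, one for each pattern of changepoints. Under each of them all gains are finite. Hence $\PP\{T_{\beta_n}(t)>k\}\to1$ uniformly in $t$, and $\liminf\E W_n/n\ge k$ along the subsequence. As $k$ is arbitrary, the cost is not linear. \eop

\section{PROOF OF THEOREM \ref{thm:grow}}\label{app:grow}
Below, $c$ denotes a positive constant that may change from line to line. It may depend on the model and on fixed auxiliary parameters, but not on $n$, $\beta$, $j$ or $x$.

Translate $\theta$, centre $h$ and subtract $\gamma(y,\theta^*)$ from the loss. We may then assume that $\theta^*=0$, $\E h(y_1)=0$, $A(0)=0$, $\nabla A(0)=0$ and $\gamma(y,\theta)=-\xi_\theta(y)$, where $\xi_\theta(y)=\theta\cdot h(y)-A(\theta)$. Put
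\[
I(z)=\sup_{\theta\in\Theta}\{\theta\cdot z-A(\theta)\},\qquad
\Lambda(a,b)=-\C(a,b)=(b-a)\,I\Big(\frac{1}{b-a}\sum_{i=a+1}^bh(y_i)\Big)\ge0,
\]
with $\Lambda(a,a)=0$. The function $A$ is convex, and is comparable to $|\theta|^2$ on a ball around $0$. Therefore
\begin{equation}\label{eq:I}
I(z)\ge c^{-1}\min(|z|^2,|z|)\ \mbox{ for all }z,\qquad I(z)\le c|z|^2\ \mbox{ for }|z|\le c^{-1}.
\end{equation}

By (B2) there are a unit vector $e$ and a $\delta>0$ with $\PP\{e\cdot h(y_1)>\delta\}>0$. With positive probability this inequality holds for every observation of the first segment. Then $Z_\theta>0$ for a fixed small positive multiple $\theta$ of $e$, so $\kappa<\infty$. By Fatou's lemma, $\E e^{\kappa Z_\theta}\le1$ for all $\theta$.

\subsection{High scores are rare}
Fix $K\ge1$, put $N=e^{K\beta}$, and define
\[
H_t=\max_{\max(0,t-N)\le a\le t}\Lambda(a,t)+\max_{t\le b\le t+N}\Lambda(t,b).
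\]
We first replace $\Theta$ by a small finite set. Reductions of this kind are standard for likelihood ratio stopping rules; compare \cite{Lorden}.

\begin{lemma}\label{lem:net}
Fix $\eta\in(0,1/2)$. For $\beta\ge2$ there is a set $\Theta'\subseteq\Theta$ with at most $\beta^c$ elements such that, whenever $0\le b-a\le N$,
\[
\max_{\theta\in\Theta'}\sum_{i=a+1}^b\xi_\theta(y_i)\ge(1-2\eta)\min\{\Lambda(a,b),K\beta\}-1 .
\]
\end{lemma}
\pf For each level $\ell>0$ we construct a set $\Theta(\ell)$ of size at most $c(1+\ell)^d$ such that
\[
\ell<I(z)<\infty\quad\Longrightarrow\quad\max_{\theta\in\Theta(\ell)}\{\theta\cdot z-A(\theta)\}\ge(1-\eta)\ell .
\]
The function $I$ is convex and lower semicontinuous with $I(0)=0$, so it is continuous on the line segment from $0$ to such a $z$. Thus $I(\lambda z)=\ell$ for some $\lambda\in(0,1)$. Any $\theta$ that gives the required inequality at $\lambda z$ has $\theta\cdot z>0$, and so gives it at $z$. It is therefore enough to handle the level set $\{I=\ell\}$.

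If $d=1$, this set has at most two points, and we choose one $\theta$ for each. In the other case of (B1), put $\omega=\sqrt\ell+\ell$. By \eqref{eq:I}, $|z|\le c\omega$ on the level set. Any $\theta$ with $\theta\cdot z-A(\theta)\ge(1-\eta/2)\ell$ satisfies $c^{-1}|\theta|^2\le A(\theta)\le|\theta||z|$, so $|\theta|\le c\omega$. On that part of $\Theta$, the map $\theta\mapsto\theta\cdot z-A(\theta)$ is $c\omega$-Lipschitz. A net of mesh $\eta\ell/(2c\omega)$ therefore suffices, and it needs at most $c(\omega^2/\ell)^d\le c(1+\ell)^d$ points.

Let $\Theta'$ consist of $0$ and the sets $\Theta(\ell)$ for $\ell=K\beta(1-\eta)^i$, $i\ge0$, down to the first level below $1/N$. There are at most $c\beta$ levels. Put $\sigma=\min\{\Lambda(a,b),K\beta\}$. If $\sigma\le1$, use $\theta=0$. Otherwise some level satisfies $(1-\eta)\sigma\le(b-a)\ell<\sigma$, and $\Theta(\ell)$ gives a sum of at least $(1-\eta)^2\sigma$. \eop

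\begin{lemma}\label{lem:tail}
Let $r=0$ or $0<r<\kappa$. For $\beta\ge2$, $0\le x\le K\beta$ and $j\ge1$,
\[
\E\,\#\{t\mbox{ in segment }j:H_t>x\}\le\beta^ce^{-rx}.
\]
\end{lemma}
\pf For $r=0$ the left side is at most $\E S$. Otherwise choose $r'\in(r,\kappa)$ and $\eta$ with $(1-2\eta)r'\ge r$, and put $\rho=r'/\kappa<1$. For a segment with length $S$ and parameter $\vartheta$, define
\[
g_\theta=\{\E(e^{\kappa\xi_\theta(y)}\mid\vartheta)\}^\rho,\qquad w_\theta=g_\theta^{S/\rho}.
\]
Then $\E(e^{r'\xi_\theta(y)}\mid\vartheta)\le g_\theta$ by Jensen's inequality, and $\E w_\theta=\E e^{\kappa Z_\theta}\le1$. Since $\max(1-\rho,w^\rho)\le1-\rho+\rho w$ for $w\ge0$,
\begin{equation}\label{eq:reveal}
\E\max(1-\rho,g_\theta^S)\le1 .
\end{equation}

Condition on $(S_j,\vartheta_j)$, and let $t=\tau_{j-1}+i$ with $0\le i<S_j$. Read the data forwards from $t$. Whenever a segment is exhausted, reveal the length and parameter of the next one as a separate step. Let $P$ be the running sum of $\xi_\theta$ over the observations read, and let $k$ be the number still unread in the current segment. With $g_\theta$ evaluated for the current segment,
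\[
e^{r'P}\max(1-\rho,g_\theta^k)
\]
is a supermartingale. For a revealing step this is \eqref{eq:reveal}. For a reading step it follows from $g\max(1-\rho,g^{k-1})\le\max(1-\rho,g^k)$, which holds for all $g>0$ and $k\ge1$. Let $V_\theta\ge0$ be the supremum of $P$. The maximal inequality for non-negative supermartingales gives, for all real $z$,
\[
\PP(V_\theta\ge z\mid S_j,\vartheta_j)\le(1-\rho)^{-1}\max(1,g_\theta)^{S_j-i}e^{-r'z},
\]
where $g_\theta$ now refers to segment $j$. Reading backwards from $t$ with a parameter $\theta'$, until the data run out, gives the same bound for the backward supremum $U_{\theta'}$, with $\max(1,g_{\theta'})^i$ in place of $\max(1,g_\theta)^{S_j-i}$.

The two suprema are conditionally independent. If $U_{\theta'}+V_\theta\ge z\ge0$, then $U_{\theta'}\ge l$ and $V_\theta\ge z-l-1$ for some integer $0\le l\le z$. Summing over $l$ and $i$, and removing the conditioning, we obtain
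\[
\E\,\#\{t\mbox{ in segment }j:U_{\theta'}+V_\theta\ge z\}\le c(1+z)e^{-r'z}\,\E\left[S\max(1,w_\theta,w_{\theta'})^\rho\right].
\]
The last expectation is bounded uniformly in $\theta$ and $\theta'$. If $\E S^{1/(1-\rho)}<\infty$, this follows from H\"older's inequality and $\E\max(1,w_\theta,w_{\theta'})\le3$. If not, $S$ has no exponential moment. As $S$ and $\vartheta$ are independent, $\E w_\theta\le1$ then forces $g_\theta\le1$ almost surely, and likewise for $\theta'$, so the expectation equals $\E S$.

By Lemma \ref{lem:net}, $H_t>x$ implies $U_{\theta'}+V_\theta\ge\max\{0,(1-2\eta)x-2\}$ for some $\theta,\theta'\in\Theta'$. A union bound completes the proof. \eop

\subsection{High scores do occur}
Part (a) of the next lemma is the usual change of measure argument.

\begin{lemma}\label{lem:bump}
Let $r>\kappa$.

(a) For large $x$ there is a $q\le cx$ such that, with probability at least $e^{-rx}$, $\Lambda(0,\tau_q)>x$ and $|\sum_{i\le\tau_q}h(y_i)|\le cx$.

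(b) For large $\beta$ there is a $q\le c\beta$ such that, with probability at least $e^{-4r\beta}/2$, $(0,\tau_q]$ is a $3\beta$-alarm.
\end{lemma}
\pf (a) Choose $r'\in(\kappa,r)$ and $\theta$ with $\E e^{r'Z_\theta}>1$. Let $B$ be the event that the length of a segment and the norm of its sum of $h$ are both at most $b$. Put $\varphi(s)=\E(e^{sZ_\theta};B)$, which is finite, and take $b$ so large that $\varphi(r')>1$. As $\varphi$ is convex and $\varphi(0)\le1$, we have $\mu=\varphi'(r')/\varphi(r')>0$.

Tilt the law of each segment by the density $e^{r'Z_\theta}1_B/\varphi(r')$, under which $Z_\theta$ has mean $\mu$. Choose $\eta>0$ with $(1+2\eta)r'<r$, and put $q=\lceil(1+\eta)x/\mu\rceil$. Consider the event that the first $q$ segments all satisfy $B$ and that their values of $Z_\theta$ have a sum in $(x,(1+2\eta)x)$. By the law of large numbers, its tilted probability is at least $1/2$ for large $x$. Its true probability is therefore at least $\frac12\varphi(r')^qe^{-r'(1+2\eta)x}\ge e^{-rx}$. Both conclusions hold on this event.

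(b) Take a group of segments as in (a) with $x=4\beta$, and place $\lceil J\beta\rceil$ further segments before it, where $J$ is a constant. The sum of $h$ over a segment is integrable with mean zero. So for large $\beta$, with probability at least $1/2$, the sum over the added segments has norm at most $\beta$. This is independent of the event in (a). When both occur, the whole interval has length at least $J\beta$, and its sum of $h$ has norm at most $c\beta$, with $c$ independent of $J$. By \eqref{eq:I} its value of $\Lambda$ is at most $\beta$ if $J$ is large enough. Splitting it after the added segments gains more than $4\beta-\beta$. \eop

\subsection{The lower bound}
If $\kappa=0$, use $W_n\ge n$. Otherwise fix $0<r<\kappa$ and $0<\delta<1/2$, and take $K=\kappa+1$. Put $k=\lceil\min\{n/2,e^{(1-2\delta)r\beta}\}\rceil$, so that $k\le N$ for large $\beta$.

Suppose that $t\le n-k$ and $L_t<k$. Lemma \ref{lem:sand}(a) gives $\sum_{i=0}^m\Lambda(u_i,u_{i+1})>m\beta$ with $m\ge1$. Either the term with $i=0$ exceeds $\delta\beta$, or a later term exceeds $(1-\delta)\beta$. Hence $H_t>\delta\beta$, or $H_u>(1-\delta)\beta$ for some $u\in(t,t+k)$. Every candidate below $n$ belongs to one of the first $n$ segments. By Lemma \ref{lem:tail}, the expected number of such $t$ is therefore at most
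\[
n\beta^c\{e^{-r\delta\beta}+ke^{-r(1-\delta)\beta}\}\le3n\beta^ce^{-r\delta\beta}\le n/4
\]
for large $\beta$. There are at least $n/2$ candidates $t\le n-k$, and each one with $L_t\ge k$ contributes at least $k$ to $W_n$. So $\E W_n\ge nk/4$. Taking $r$ close to $\kappa$ and $\delta$ small gives the lower bound.

\subsection{The upper bound}
Fix $r>\kappa$. Also fix $r_0\in(0,\kappa)$, or $r_0=0$ if $\kappa=0$. Take $K=4r+4$ and $X=\lceil3\beta\rceil$, with $\beta$ large. We bound the total lifetime of the candidates $t\ge1$ in a given segment $j$.

\emph{Step 1: waiting times.} Divide an IID sequence of segments, with lengths $S'_i$, into groups of $q$. Suppose that an event determined by one group has probability at least $p$, where $q/p\le e^{\beta^2}$, and let $G$ be the index of the first group on which it occurs. Put $J=q\lceil\beta^2/p\rceil$. The total length of the first $G$ groups is at most $2J\,\E S$ plus the remainder
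\[
\Big(\sum_{i\le J}S'_i-2J\,\E S\Big)_++\sum_{J<i\le qG}S'_i .
\]
By the inequality $(z-a)_+\le z^2/(4a)$ with $a=J\,\E S$, the first term has mean at most $\mathrm{Var}(S)/(4\E S)$. The second has mean at most $(q/p)e^{-\beta^2}\E S$. So the remainder has mean at most $c$.

Apply this to the segments after $\tau_j$, with the events of Lemma \ref{lem:bump}(a) at the levels $\beta+x$, $x=0,\dots,X$, and with the event of Lemma \ref{lem:bump}(b). Apply it once more with the latter event to groups taken backwards from $\tau_{j-1}$, adding independent segments before time $0$ as needed. Let $\Delta$ be the sum of these $X+3$ remainders. It is independent of $S_j$, and $\E\Delta\le c\beta$. Put $b_x=c\beta^3e^{r(\beta+x)}$ with $c$ large enough. For every $t$ in segment $j$ we then have:
\begin{itemize}
\item[(i)] for each $x=0,\dots,X$ there are $t<u<s\le t+S_j+\Delta+b_x$ with $\Lambda(u,s)>\beta+x$;
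\item[(ii)] $L_t\le T_{3\beta}(t)\le S_j+\Delta+b_X$;
\item[(iii)] if $0\le v<t$ and $(v,t]$ contains no $3\beta$-alarm, then $t-v\le S_j+\Delta+b_X$.
\end{itemize}
In (iii), if the first successful backward group uses an added segment, then $t$ itself satisfies the bound. Note also that $b_X\le N/2$ for large $\beta$.

\emph{Step 2: early pruning.} Suppose that $S_j+\Delta\le N/2$ and that $H_t\le x$ for an integer $0\le x\le X$. We show that $L_t\le S_j+\Delta+b_x$.

Choose $v<t$ with $F(t)=F(v)+\C(v,t)+\beta$. If $(v,t]$ contained a $3\beta$-alarm $(a,b]$, Lemma \ref{lem:sand}(b) would give
\[
F(t)\le F(b)+\C(b,t)+\beta<F(v)+\C(v,b)+\C(b,t)+\beta\le F(t),
\]
a contradiction. So $t-v\le N$ by (iii). Take $u$ and $s$ from (i). Then $s-t\le N$, and hence $\Lambda(v,t)+\Lambda(t,s)\le H_t\le x$. Using $\Lambda(v,u)\ge0$,
\begin{align*}
F(s)&\le F(v)-\Lambda(v,u)-\Lambda(u,s)+2\beta<F(v)+\beta-x\\
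&=F(t)+\Lambda(v,t)-x\le F(t)-\Lambda(t,s)=F(t)+\C(t,s).
\end{align*}
Thus $t$ has been pruned by time $s$, as claimed.

\emph{Step 3: summation.} By Step 2 and (ii),
\[
L_t\le S_j+\Delta+b_0+\sum_{x=0}^{X-1}b_{x+1}1\{H_t>x\}+b_X1\{S_j+\Delta>N/2\}.
\]
The last term is at most $S_j+\Delta$, because $b_X\le N/2$. Sum over the candidates $t\ge1$ in segment $j$ and apply Lemma \ref{lem:tail} with $r_0$. The expected total lifetime is at most
\[
2\E S^2+(2\E\Delta+b_0)\E S+\sum_{x=0}^{X-1}b_{x+1}\beta^ce^{-r_0x}\le\beta^ce^{\{r+3(r-r_0)\}\beta}.
\]
Candidate $0$ contributes at most $n$ to $W_n$, and only the first $n$ segments matter. Hence
\[
\E W_n\le n+n\beta^ce^{\{r+3(r-r_0)\}\beta}.
\]
Choose $r$ and $r_0$ so that $r+3(r-r_0)<\kappa+\epsilon$. Together with $W_n\le n^2$, this gives the upper bound for large $\beta$. \eop

\begin{thebibliography}{9}
\bibitem[Dembo and Karlin(1991)]{DK} Dembo, A. and Karlin, S. (1991). Strong limit theorems of empirical functionals for large exceedances of partial sums of i.i.d.\ variables. \emph{Annals of Probability}, 19, 1737--1755.

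\bibitem[Jackson et al.(2005)]{Jackson} Jackson, B., Scargle, J.~D., Barnes, D., et al. (2005). An algorithm for optimal partitioning of data on an interval. \emph{IEEE Signal Processing Letters}, 12, 105--108.

\bibitem[Killick et al.(2012)]{KFE} Killick, R., Fearnhead, P. and Eckley, I.~A. (2012). Optimal detection of changepoints with a linear computational cost. \emph{Journal of the American Statistical Association}, 107, 1590--1598. arXiv:1101.1438.

\bibitem[Lorden(1973)]{Lorden} Lorden, G. (1973). Open-ended tests for Koopman--Darmois families. \emph{Annals of Statistics}, 1, 633--643.

\bibitem[Maidstone et al.(2017)]{Maidstone} Maidstone, R., Hocking, T., Rigaill, G. and Fearnhead, P. (2017). On optimal multiple changepoint algorithms for large data. \emph{Statistics and Computing}, 27, 519--533.

\bibitem[Romano et al.(2026)]{Papillon} Romano, G., Liehrmann, A., Fearnhead, P. and Rigaill, G. (2026). Papillon: pruning dynamic programming for univariate changepoint detection by comparing means. arXiv:2612.34762.

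\bibitem[Runge et al.(2025)]{DUST} Runge, V., Truong, C. and Quern\'e, S. (2025). DUST: a duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467.
\end{thebibliography}
\end{document}
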